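\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\operatorname}
\newcommand{\Hod}{\SM_{\op{Hod}}}
\newcommand{\Rep}{\SM_{\op{rep}}}
\newcommand{\MDH}{\SM_{\op{DH}}}
\newcommand{\Mi}{M^{\op{irr}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Isomorphisms of parabolic Deligne--Hitchin spaces]{Isomorphisms of parabolic Deligne--Hitchin moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

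\begin{document}

\begin{abstract}
We classify the biholomorphisms between parabolic Deligne--Hitchin moduli spaces of any rank and with arbitrary weights, in genus at least two and in most cases of genus zero and one. The space determines the rank, the punctured curve and the exact values of the weights, up to the evident symmetries.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected Riemann surface of genus $g$, let $D\subset X$ be a set of $n$ points, and let $r\ge2$. A system of weights $\alpha$ prescribes a non-central conjugacy class $C_x\subset \op{SU}(r)$ for each $x\in D$. Deligne's construction \cite{Si97,AG18} attaches to these data a complex space $\MDH(X,D,r,\alpha)$ with a map $\lambda$ to $\PP^1$. Its fibers over $0$ and $\infty$ are moduli spaces of parabolic Higgs bundles on $X$ and on the conjugate curve $\overline X$. The rest is $\CC^*\times\Rep$, where $\Rep$ is the variety of $\op{SL}(r,\CC)$-representations of $\pi_1(X\setminus D)$ with local monodromies conjugate to the $C_x$.

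Torelli theorems for $D=\emptyset$ were proved in \cite{BGHL,BGH}. Alfaya and G\'omez \cite{AG18} showed that $\MDH$ determines $\{(X,D),(\overline X,D)\}$ when $r=2$, $g\ge3$ and the weights are generic, concentrated and satisfy a coprimality condition. They find the moduli space of parabolic bundles inside $\MDH$ and apply a Torelli theorem to it. Later Torelli theorems \cite{BGL,AG21} therefore widen their result. In particular, \cite{AG21} gives any rank and any generic full flag weights for $g\ge4$. This route cannot recover the weights, because the moduli space of bundles depends only on their chamber. For $D=\emptyset$, automorphisms of $\MDH$ were studied in rank one in \cite{BH}, and those homotopic to the identity in \cite{BHR}.

Here we work instead near a general Hitchin fiber. Section \ref{s:vb} fixes the notation. Section \ref{s:higgs} recovers $(X,D)$ from the Hitchin base and its monodromy. Section \ref{s:conn} studies the first order neighborhood of the fiber $\lambda=0$, which is where the weights are visible. The main theorem is proved in Section \ref{s:dh}, apart from eight cases treated in Section \ref{s:small}.

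Let $m(x)$ be the largest multiplicity of an eigenvalue of $C_x$, and put
$$\delta=r(2g-2)+\sum_{x\in D}\bigl(r-m(x)\bigr).$$
Call $(X,D,r,\alpha)$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(A)] $\delta\ge\max(3,2g+1)$;
\item[(B)] $n\ge1$, the flags are full (all $m(x)=1$), and $\delta>0$.
\end{itemize}

\begin{theorem}\label{t:main}
Let $F:\MDH(X,D,r,\alpha)\to\MDH(X',D',r',\alpha')$ be a biholomorphism, where both sets of data are admissible. Then $r=r'$, and over $\CC^*$ the map $F$ is
\begin{equation}\label{e:basic}
(\lambda,\rho)\longmapsto\bigl(t\lambda^{\pm1},\ (\chi\otimes\tilde\rho)\circ\sigma_*^{-1}\bigr).
\end{equation}
Here $t\in\CC^*$, $\tilde\rho$ is $\rho$ or its dual, $\chi$ is a character with $\chi^r=1$, and $\sigma:(X,D)\to(X',D')$ is a holomorphic (sign $+$) or antiholomorphic (sign $-$) isomorphism.

In particular, two such spaces are biholomorphic if and only if $r=r'$ and
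$$C'_{\sigma(x)}=\zeta_x\,C_x^{\,\epsilon}\qquad\text{for all }x\in D$$
for some such $\sigma$, some $\epsilon=\pm1$ and some $r$-th roots of unity $\zeta_x$ with $\prod_x\zeta_x=1$.
\end{theorem}

No genericity is assumed, so the spaces may be singular. If $g\ge2$ and $n\ge1$, then (A) holds for every rank, flag type and system of weights. For full flags, which is the setting of \cite{AG18}, the theorem covers all $g\ge1$, and all cases with $g=0$ in which the Higgs moduli space has dimension greater than two. Some hypothesis is needed: for $(g,r,n)=(0,2,3)$ the space is $\PP^1$ for all generic weights.

We do not settle partial flags with $g\le1$ and $\delta\in\{1,2\}$, nor $(g,r,n)=(2,2,0)$. We also leave aside $\delta\le0$, where in genus zero one expects further isomorphisms from middle convolution \cite{Ka}.

Several ingredients have precedents. The curve is recovered as a dual variety of the discriminant in \cite{HR,AG21}. Automorphisms are analyzed through translations of Prym varieties in \cite{KP}, and through vertical vector fields in \cite{Ba}. Formal $\lambda$-connections are abelianized in \cite{Ar}. The principle that weights appear as periods is worked out for the four-punctured sphere in \cite{FMSW}.

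\section{Parabolic vector bundles}\label{s:vb}

All moduli spaces carry their reduced structure. Let $z$ be a local coordinate at $x\in D$; we often omit $x$ from the notation. A \emph{type} $\bm$ consists, for each $x$, of an integer $l\ge2$ and an $l$-periodic sequence $(m_i)_{i\in\ZZ}$ of positive integers with $m_1+\dots+m_l=r$. A \emph{quasi-parabolic bundle} of type $\bm$ is a vector bundle $E$ with a decreasing chain of $\CC[[z]]$-lattices at each $x$, such that
$$\Lambda_1=\widehat E_x,\qquad \Lambda_{i+l}=z\Lambda_i,\qquad \dim\Lambda_i/\Lambda_{i+1}=m_i.$$
Shifting the index $i$ is a Hecke transformation, which we call \emph{reindexing}. In auxiliary types, zero multiplicities are deleted, and a point with $l=1$ is removed from $D$. The stack $\op{Bun}$ of quasi-parabolic bundles with determinant $\xi$ is smooth of dimension
$$N=(r^2-1)(g-1)+\frac12\sum_{x\in D}\Bigl(r^2-\sum_{i=1}^lm_i^2\Bigr).$$

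\emph{Exponents} are numbers $\nu_i(x)\in\CC$ with $\nu_{i+l}=\nu_i+1$. A \emph{system of weights} $\alpha$ is a type with real, strictly increasing exponents such that $\beta(x)=\sum_{i=1}^lm_i\alpha_i\in\ZZ$. Up to reindexing, it is the same as the classes $C_x$ with eigenvalues $e^{-2\pi\sqrt{-1}\alpha_i}$ of multiplicities $m_i$. Given $\alpha$, we take $\xi=\SO_X(-\sum\beta(x)x)$. A subbundle $E'$ has parabolic degree
$$\deg E'+\sum_x\sum_{i=1}^l\alpha_i\dim\frac{E'\cap\Lambda_i}{E'\cap\Lambda_{i+1}},$$
which is zero for $E'=E$. Stability is defined with this degree and is unaffected by reindexing.

For each $x$ put $m=m(x)$ and
$$\mu_k=\#\{1\le i\le l: m_i\ge k\},\qquad j_k=\mu_1+\dots+\mu_k,\qquad \gamma_j=\min\{k:j_k\ge j\}.$$
Thus $\mu_1\ge\dots\ge\mu_m$ is the partition conjugate to $(m_i)$. Define
$$L_j=K^j\Bigl(\sum_x(j-\gamma_j(x))x\Bigr),\qquad B_j=H^0(L_j),\qquad B=\bigoplus_{j=2}^rB_j.$$
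Note that $\deg L_r=\delta$.

\begin{lemma}\label{l:num}
Let $\delta\ge\max(2,2g)$. Then $\dim B=N$, the bundle $L_r$ is base point free, and $L_{j_k}$ is generated at $x$ whenever $\mu_k(x)>\mu_{k+1}(x)$. Under {\rm(A)}, $L_r$ is very ample and, if $r\ge3$, $L_{r-1}$ is generated on $X\setminus D$.
\end{lemma}

\begin{proof}
The claims on $L_r$ follow from its degree. We have $j_k\ge kr/m$. Taking $k=\gamma_j-1$ gives $j-\gamma_j\ge(j-1)(1-m/r)$, so
\begin{equation}\label{e:deg}
\deg L_j\ge2g-2+(j-1)\delta/r.
\end{equation}
Hence $H^1(L_j)=0$. Riemann--Roch and the identity $\sum_{j=1}^r\gamma_j=\sum_{i=1}^l m_i(m_i+1)/2$ give $\dim B=N$.

If $k<m$, $\mu_k>\mu_{k+1}$ and $j=j_k$, then
$$jm-kr=\sum_{a\le k<b\le m}(\mu_a-\mu_b)\ge m-1.$$
So $j-\gamma_j-1\ge(j-1)(1-m/r)-1/r$. It follows that $\deg L_j(-x)\ge 2g-2+((j-1)\delta-1)/r>2g-2$, and $L_j$ is generated at $x$.

The last claim holds for $g\ge1$ because $K$ is base point free. For $g=0$ we need $\deg L_{r-1}\ge0$. This follows from \eqref{e:deg} if $r\ge4$. If $r=3$, then $\deg L_2=n-4$ and $3\le\delta\le2n-6$.
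\end{proof}

Until Section \ref{s:small} we assume (A), unless another hypothesis is stated.

\section{Parabolic Higgs bundles}\label{s:higgs}

A Higgs field is a traceless map $\Phi:E\to E\otimes K(D)$ which at each $x$ has the form $\varphi\,dz/z$ with $\varphi\Lambda_i\subset\Lambda_{i+1}$. Higgs bundles form the stack $T^*\op{Bun}$. Let $M$ be the moduli space of $\alpha$-semistable ones. By \cite{Yo93,Yo95}, $M$ is quasi-projective, its stable locus $M^s$ is smooth of dimension $2N$, and the characteristic polynomial defines a proper map $h$. By a local computation \cite{BK,SWW}, $h$ takes values in $B$. For $b=(s_2,\dots,s_r)\in B$ write
$$P_b=y^r+s_2y^{r-2}+\dots+s_r.$$
Scaling $\Phi$ gives a $\CC^*$-action. It has weight $j$ on $B_j$, and the canonical symplectic form $\Omega$ of $M^s$ has weight one.

A Higgs bundle with $P_b$ irreducible is stable for all weights. For any $\bm$ and $\xi$, such objects form a smooth quasi-projective scheme $\Mi(\bm,\xi)$, which is empty or of pure dimension $2N$.

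Following \cite{SWW}, call $b$ \emph{distinguished} at $x$ if the characteristic polynomial of $\varphi$, in the variable $w=zy$, is a product of Eisenstein polynomials $f_1,\dots,f_m$ of degrees $\mu_1,\dots,\mu_m$, where factors of equal degree have different constant terms modulo $z^2$. The next lemma is a form of the local correspondence of \cite{SWW}. Let $\one_e\in\ZZ^m$ consist of $e$ ones followed by zeros.

\begin{lemma}\label{l:local}
If $b$ is distinguished at $x$, then $\Lambda_1=\bigoplus_k\Gamma_k$ with $\Gamma_k$ free of rank one over $\CC[[z]][w]/(f_k)$, and
$$\Lambda_i=\bigoplus_kw^{\bn_k(i)}\Gamma_k,\qquad \bn(1)=0,\qquad \bn(i+1)-\bn(i)=\one_{m_i}.$$
Conversely, these formulas define a chain of type $(m_i)$ with $w\Lambda_i\subset\Lambda_{i+1}$.
\end{lemma}

\begin{proof}
The operator $\varphi^l/z$ preserves every $\Lambda_i$. Modulo the maximal ideal, its eigenvalues are nonzero and distinct on the factors with $\mu_k=l$, and zero on the others. By Hensel's lemma, each factor with $\mu_k=l$ splits off from the whole chain. On such a factor $\varphi$ is a uniformizer, so each step has length at most one, hence exactly one. The complement has multiplicities $m_i-\min_jm_j$, and we conclude by induction. The converse is clear.
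\end{proof}

We call $\bn$ the \emph{path} of the chain.

Let $c_k\in L_{j_k}|_x$ be the value of $s_{j_k}$, and $c_0=1$. The points $(j,\gamma_j)$ lie on or above the convex polygon through the points $(j_k,k)$, and only the latter lie on it. Its edges correspond to the distinct values of $\mu_k$, and the $c_k$ are the coefficients of the edge polynomials. By Newton's method, $b$ is distinguished at $x$ exactly when $c_k\ne0$ at the vertices and the edge polynomials have simple roots. The factors $f_k$ correspond to these roots and vary holomorphically with $b$. On this locus the discriminant of $P_b$ has constant order at $x$, so no other branch point approaches $x$.

Let $\Delta_x$ be the set of $b$ that are not distinguished at $x$. Let $B^\circ$ be the open set of $b\notin\bigcup\Delta_x$ for which the curve $P_b=0$ in $T^*(X\setminus D)$ is smooth. The smooth completions $\pi:\Sigma_b\to X$ form a smooth projective family over $B^\circ$. Let $p_k$ be the point over $x$ given by $f_k$. Let $H$ be the local system with fibers $\ker(\pi_*:H^1(\Sigma_b,\CC)\to H^1(X,\CC))$.

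\begin{lemma}\label{l:fibers}
Let $\delta\ge\max(2,2g)$. Then $B^\circ\neq\emptyset$, and $\Sigma_b$ is connected for $b\in B^\circ$. For any $\xi$, the map $h$ is smooth over $B^\circ$, with fibers
$$A_b=\{\SL\in\op{Pic}\Sigma_b:\det\pi_*\SL\cong\xi\}$$
connected of dimension $N$. The local system $H$ has no nonzero flat section.
\end{lemma}

\begin{proof}
By Lemma \ref{l:num} we can take $c_k\ne0$ at the vertices and $c_k=0$ elsewhere, so $\Delta_x\ne B$. Since $L_r$ is base point free,
$$\SU=\{(b,p)\in B\times T^*(X\setminus D):P_b(p)=0\}$$
is an affine bundle over $T^*(X\setminus D)$. Generic smoothness gives $B^\circ\ne\emptyset$.

If $s_r$ has a simple zero outside $D$, then $y^r+s_r$ is Eisenstein there. So it is irreducible over every connected \'etale cover of $X$. For each cover, irreducibility is open in $b$. Hence $\Sigma_b$ is connected and $\pi$ factors through no nontrivial \'etale cover, so the kernel of the norm map is connected. Lemma \ref{l:local} identifies $h^{-1}(B^\circ)$ with the family of the $A_b$, which have dimension $2N-N$.

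By Deligne's theorem \cite[4.1.1]{De71}, monodromy invariant classes in $H^1(\Sigma_b,\CC)$ come from a smooth compactification of the total family. This is birational over $X$ to $\SU$, hence to $X\times\PP^N$. So invariant classes come from $X$.
\end{proof}

The tautological form $\theta=y\,dz$ is holomorphic on $\Sigma_b$, because $w$ vanishes at $p_k$. It has trace zero, so it is a section of $H^{1,0}$. Its Gauss--Manin derivative in the direction $\dot b$ is $\dot y\,dz=-\dot P\,dz/\partial_yP_b$. This form is holomorphic over $X\setminus D$, and also at $p_k$ because $\dot w$ vanishes there. It is zero only if $\dot b=0$. Comparing dimensions, we get an isomorphism
\begin{equation}\label{e:dtheta}
d\theta:T_bB\xrightarrow{\ \sim\ }H_b^{1,0}.
\end{equation}

\begin{lemma}\label{l:disc}
We have $\Delta:=B\setminus B^\circ=\Delta_0\cup\bigcup_x\Delta_x$, with $\Delta_0$ an irreducible hypersurface.
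\begin{enumerate}
\item $P_b$ is irreducible outside a subset of $B$ of codimension at least two.
\item For general $b\in\Delta_0$, the curve is singular at a point $(z,y)$ over a general $z\in X$, and the conormal line of $\Delta_0$ is spanned by $e_{z,y}:\dot b\mapsto\sum_j\dot s_j(z)y^{r-j}$. The conormal vectors of $\Delta_x$ restrict on $B_r$ to multiples of evaluation at $x$.
\item The local monodromy of $H$ around $\Delta_0$ has infinite order. If $r=2$, the same holds around each $\Delta_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I\subset\SU$ be given by $P_b=\partial_zP_b=\partial_yP_b=0$. The first two equations prescribe the $1$-jet of $s_r$ at $z$. The third prescribes $s_{r-1}(z)$ if $r\ge3$, and says $y=0$ if $r=2$. By Lemma \ref{l:num} the equations are transversal and $I$ is irreducible of dimension $N-1$. Let $\Delta_0$ be the closure of its image in $B$.

The bundle $L_r$ embeds $X$ with degree at least $3$. By biduality, a general tangent hyperplane misses $D$ and cuts out one double point and otherwise simple points. The corresponding $y^r+s_r$ lies in $\Delta_0$ and is irreducible by Eisenstein's criterion. Its fiber in $I$ is finite and nonempty, so $\Delta_0$ is a hypersurface. Each component of $\Delta_x$ is defined by a weighted homogeneous polynomial in the $c_k$. So it contains every $y^r+s_r$ with $s_r(x)=0$. A general such $s_r$ has a simple zero outside $D$, since $L_r(-x)$ is base point free. This proves (1) and the last claim of (2). Differentiating $P_b(z,y)=0$ along $I$ gives the rest of (2).

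By (2), a general $b\in\Delta_0$ lies in no $\Delta_x$. The map $I\to B$ is an immersion at the points over $b$, which means that they are nodes. So $\Sigma_b$ degenerates to an irreducible nodal curve. By the Picard--Lefschetz formula the monodromy has infinite order on $H^1(\Sigma_b)$, hence on $H$. If $r=2$, then $\Sigma_b$ is the double cover branched at $D$ and at the zeros of $s_2$. At a general point of $\Delta_x$ one zero meets $x$, which is again an irreducible nodal degeneration.
\end{proof}

\begin{proposition}\label{p:base}
Let $f:B\to B'$ be a $\CC^*$-equivariant biholomorphism with $f^*H'\cong H$ on $B^\circ\cap f^{-1}(B'^\circ)$. Then $r=r'$, and there is an isomorphism $(X,D)\cong(X',D')$ under which $\mu=\mu'$, $B=B'$, and $f$ is the action of some $a\in\CC^*$.
\end{proposition}

\begin{proof}
The components $f_j$ are weighted homogeneous polynomials. Comparing top weights gives $r=r'$. No coordinate has weight one, so $df_b$ restricts to isomorphisms $A_j:B_j\to B'_j$ for $j=r-1,r$ that do not depend on $b$.

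By Lemma \ref{l:disc}(3), $f(\Delta_0)$ is a component of $\Delta'$. By Lemma \ref{l:disc}(2) it is $\Delta'_0$, and the transpose of $A_r$ carries $X'\subset\PP(B_r'^*)$ onto $X\subset\PP(B_r^*)$. Identify $X$ and $X'$ in this way. Then $A_r$ is multiplication by a rational function $u$ that gives an isomorphism $L_r\to L'_r$.

If $r=2$, Lemma \ref{l:disc}(3) shows that $f$ also matches the hyperplanes $\Delta_x$ with the $\Delta'_x$. So $D=D'$ and $u$ is constant.

Let $r\ge3$, and let $(b,z,y)\in I$ be general. The curve of $f(b)$ is singular at a point $(z,y')$, and $e_{z,y'}\circ df_b=u(z)e_{z,y}$. Evaluating on a fixed nonzero $s\in B_{r-1}$ gives $y'=a(z)y$, where $a=us/A_{r-1}s$. Consider
$$G=P_{f(b)}(z,a(z)y)-u(z)P_b(z,y).$$
It does not depend on $s_r$, and both $G$ and $\partial_yG$ vanish on $I$. The $1$-jet of $s_r$ at $z$ is arbitrary. So $G$ has a double root at each root $y$ of $\partial_yP_b$, and in general there are $r-1$ distinct such roots. As $2(r-1)>r$, we get $G=0$. Thus $u=a^r$ and $f_j(b)=a^js_j$.

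The divisor of $u$ is the difference of $\sum_D(r-m(x))x$ and $\sum_{D'}(r-m'(x))x$. Its coefficients are divisible by $r$ and smaller than $r$ in absolute value. So $a$ is constant and $D=D'$. Then $B=B'$, and factoring a general $P_b$ at $x$ gives $\mu(x)=\mu'(x)$.
\end{proof}

\begin{lemma}\label{l:pic}
Every rational section of the family $\op{Pic}\Sigma_b$ has the form $\pi^*L\otimes\SO(\sum_{x,k}d_{x,k}\,p_k)$, where $L\in\op{Pic}X$ and $d_{x,k}$ depends only on $x$ and $\mu_k(x)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the generic curve, over $\CC(B)$. The obstruction to representing the section by a line bundle on $\Sigma$ is a class in $\op{Br}\CC(B)$ that vanishes in $\op{Br}\CC(\SU)$. By Lemma \ref{l:disc}(1), the fiber of $\SU$ over the generic point of any prime divisor of $B$ is geometrically integral. Pullback to $\SU$ is therefore injective on residues, so the class is unramified. By purity \cite{Gr} it lies in $\op{Br}\mathbb{A}^N=0$.

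The line bundle on the generic fiber of $\SU$ extends to the smooth variety $\SU$, and $\op{Pic}\SU=\op{Pic}(X\setminus D)$. So the section is $\pi^*L$ twisted by a divisor over $D$ defined over $\CC(B)$. Each edge polynomial is irreducible over $\CC(B)$, because its last coefficient is a variable independent of the others. Hence the $p_k$ with the same $\mu_k$ are conjugate.
\end{proof}

Fix $x$ and $i$, and write $p=m_i$ and $q=m_{i+1}$. Let $R$ be the endomorphism of $V=\Lambda_i/\Lambda_{i+2}$ induced by $\varphi$. The only conditions on $W=\Lambda_{i+1}/\Lambda_{i+2}$ are
$$\dim W=q,\qquad \op{im}R\subset W\subset\ker R.$$
If $\op{rk}R<\min(p,q)$, we can move $W$ in a pencil $(W_t)_{t\in\PP^1}$ and keep the other data fixed. We call this family a \emph{Hecke line at $(x,i)$}.

\begin{lemma}\label{l:lines}
The space $\Mi(\bm,\xi)$ contains a Hecke line at every $(x,i)$.
\end{lemma}

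\begin{proof}
Replace $(p,q)$ by $(\max(p,q)+1,\min(p,q)-1)$. This lowers $\delta$ by at most one. By Lemma \ref{l:fibers}, there are Higgs bundles of the new type with irreducible $P_b$ and any given determinant. They have $\op{rk}R<\min(p,q)$.
\end{proof}

\section{Parabolic $\lambda$-connections}\label{s:conn}

Let $\nu$ be exponents with $\deg\xi+\sum_x\sum_{i=1}^lm_i\nu_i=0$. Choose a logarithmic connection $\nabla_\xi$ on $\xi$ with residues $\sum m_i\nu_i$. A \emph{$\lambda$-connection with exponents $\nu$} is a map $\nabla:E\to E\otimes K(D)$ with trace $\lambda\nabla_\xi$ such that
$$\nabla(fs)=f\nabla s+\lambda s\otimes df,\qquad(\nabla_{z\partial_z}-\lambda\nu_i)\Lambda_i\subset\Lambda_{i+1}.$$
Changing $\nabla_\xi$ only adds a scalar $1$-form to $\nabla$. For $\nu=\alpha$ we take $\nabla_\xi=d$. The semistable objects then have a moduli space $\lambda:\Hod\to\CC$ with central fiber $M$ \cite{Al}. The group $\CC^*$ acts by scaling $(\lambda,\nabla)$. The map $\lambda$ is smooth at stable points, because the obstruction space is dual to the space of traceless endomorphisms.

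\begin{proposition}\label{p:irr}
The spaces $M$ and $\Hod$ are irreducible.
\end{proposition}

\begin{proof}
The nilpotent cone in $T^*\op{Bun}$ is isotropic \cite{La,BKV}. The reason does not involve the genus: on a stratum where the filtration by the $\ker\Phi^k$ has constant type, deformations preserve the filtration, so they pair to zero with $\Phi$. Hence the cone has dimension at most $N$. By scaling and semicontinuity, so has every Hitchin fiber of the stack. The part of $T^*\op{Bun}$ over $\Delta$ thus has dimension less than $2N$.

Locally over $\op{Bun}$, the stack of all pairs $(\lambda,\nabla)$ is the kernel of a map of vector bundles whose ranks differ by $N+1$. Each component is therefore a cone of dimension at least $2N+1$. It meets $\lambda=0$ in dimension at least $2N$, so it meets $h^{-1}(B^\circ)$. This set is connected and the stack is smooth along it, so there is only one component. The same argument applies to $T^*\op{Bun}$.
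\end{proof}

The lifts of a stable Higgs bundle to a $\lambda$-connection with exponents $\nu$ over $\CC[\lambda]/(\lambda^2)$ form a torsor under the tangent space. We obtain a torsor $\SK(\nu)$ under the tangent bundle of $M^s$, or of $\Mi(\bm,\xi)$. On an affine cover $\{U_a\}$ of $X$, a lift is given by connections $\nabla_a$ with exponents $\nu$ and a cocycle $g_{ab}$ of traceless parabolic endomorphisms, with
\begin{equation}\label{e:cocycle}
\nabla_b-\nabla_a=[\Phi,g_{ab}],
\end{equation}
modulo coboundaries. The torsor $\SK(\alpha)$ is the locus $d\lambda=1$ in $T\Hod|_{M^s}$.

For $b\in B^\circ$ let $Q_b=\SK(\alpha)|_{A_b}/TA_b$. It is the locus $d\lambda=1$ in the normal bundle of $A_b$ in $\Hod$, and it is a $T_bB$-torsor over $A_b$. The lattice $H_\ZZ=H_b\cap H^1(\Sigma_b,2\pi\sqrt{-1}\,\ZZ)$ is $H_1(A_b,\ZZ)$, so $H_b=H_1(A_b,\CC)$.

\begin{lemma}\label{l:Q}
After a choice of origin, $Q_b\to A_b$ is isomorphic to $H_b/H_\ZZ\to H_b/(H_\ZZ+H_b^{1,0})$, with $T_bB$ acting through $d\theta$.
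\end{lemma}

\begin{proof}
Away from $\pi^{-1}(D)$ and the fibers over branch points, $\SL$ is an eigenline of $\pi^*\Phi$ with a canonical complement. The diagonal entry of $\pi^*\nabla_a$ on $\SL$ is a connection. It is independent of $a$ and of the representative \eqref{e:cocycle}, because commutators with $\Phi$ have zero diagonal. So each lift gives a meromorphic connection on $\SL$. It depends algebraically on the lift, so its poles have bounded order. Translating the lift by a tangent vector $v$ adds the first variation of the eigenvalue, which is $d\theta(dh(v))\in H_b^{1,0}$.

The polar parts of this connection, and the connection induced on the fixed line bundle $\op{Nm}\SL$, therefore depend only on $\SL$. They are constant, as $A_b$ is compact. By \eqref{e:dtheta}, $Q_b$ is the space of all pairs consisting of $\SL\in A_b$ and a connection with these polar parts and this norm. Dividing by one such pair, we get the group of flat line bundles on $\Sigma_b$ with trivial norm. This group is $H_b/H_\ZZ$.
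\end{proof}

\begin{corollary}\label{c:Q}
\begin{enumerate}
\item Any holomorphic function $\phi$ near $A_b$ in $\Hod$ satisfies $d\phi\wedge d\lambda=0$ near $A_b$.
\item Suppose an isomorphism $F:A_b\to A'_{b'}$ lifts to $Q_b\to Q'_{b'}$, equivariantly for a linear map $\ell:T_bB\to T_{b'}B'$. Then $F_*\circ d\theta=d\theta'\circ\ell$, where $F_*$ is the map on $H_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A section of the $k$-th symmetric power of the conormal bundle of $A_b$ gives a function on $Q_b\cong(\CC^*)^{2N}$ that is polynomial on the fibers over $A_b$. The compact torus is a continuous section of $Q_b\to A_b$. So the function grows at most like a power of the logarithms of the absolute values of the coordinates, and its Laurent series is constant. The section is thus a multiple of $d\lambda^k$. By induction, the expansion of $\phi$ along $A_b$ is a power series in $\lambda$.

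(2) Lift the map to $H_b\to H'_{b'}$. Its derivative is invariant under $H_\ZZ+H_b^{1,0}$, hence constant. So the lift is affine, with linear part $F_*$.
\end{proof}

We say that a vector field $v$ has weight $k$ if $t^*v=t^kv$ for $t\in\CC^*$.

\begin{lemma}\label{l:fields}
Let $v\ne0$ be a holomorphic vector field of weight $k$ on $M^s$. Suppose it extends to a vector field on the first order neighborhood of $M^s$ in $\Hod$ that annihilates $\lambda$. Then $k\ge1$.
\end{lemma}

\begin{proof}
As the $A_b$ are compact and connected, $v$ projects to a vector field $\bar v$ on $B^\circ$. Its local flow near $A_b$ lifts to $\SK(\alpha)$. By Corollary \ref{c:Q}(2), the flow of $\bar v$ preserves the closed $H$-valued form $d\theta$. By Cartan's formula, $d\theta(\bar v)$ is a flat section of $H$. So $\bar v=0$, by Lemma \ref{l:fibers} and \eqref{e:dtheta}.

The fibers $A_b$ are Lagrangian, since $\Omega$ is exact and holomorphic $1$-forms on $A_b$ are closed. Hence $\iota_v\Omega=h^*\eta$ for a holomorphic $1$-form $\eta$ on $B^\circ$. By properness and Lemma \ref{l:disc}(1), $h(M^s)$ contains a general point of each component of $\Delta$. Near such a point, $M^s\to B$ has a section after a finite ramified cover, so $\eta$ extends there. By Hartogs' theorem it extends to $B$. It has weight $k+1$, and nonzero homogeneous $1$-forms on $B$ have weight at least $2$.
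\end{proof}

The next construction is the stratified Mukai flop (see \cite{Ma}), extended to $\lambda$-connections. An open set is \emph{big} if its complement has codimension at least two.

\begin{lemma}\label{l:flop}
Suppose $m_i\ne m_{i+1}$ at $x$. Let $\bm^\sharp$ and $\nu^\sharp$ be obtained by exchanging the entries $i$ and $i+1$, periodically. For suitable $\xi^\sharp$, there is an isomorphism between big open subsets of $\Mi(\bm,\xi)$ and $\Mi(\bm^\sharp,\xi^\sharp)$ carrying $\SK(\nu)$ to $\SK(\nu^\sharp)$. It changes only the lattices $z^k\Lambda_{i+1}$. Over $B^\circ$ it exchanges the corresponding steps of the path.
\end{lemma}

\begin{proof}
Keep the notation $p,q,V,W,R$. By symmetry assume $p<q$. On the locus where $\op{rk}R=s<p$, replace $W$ by $\op{im}R$. This maps the locus to the space $\Mi$ with multiplicities $(p+q-s,s)$. That space has dimension $2N-2e$, where $e=(p-s)(q-s)$, and the fibers are Grassmannians of dimension $e$. So the locus has codimension at least $e\ge2$. The same holds for $\bm^\sharp$.

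Now take a family of $\lambda$-connections with $\lambda$ nilpotent, such that $\op{rk}R=p$ at closed points. Let $R$ also denote the endomorphism of $V$ induced by $\nabla_{z\partial_z}$. The conditions on $W$ are
$$(R-\lambda\nu_i)V\subset W,\qquad(R-\lambda\nu_{i+1})W=0.$$
The map $R-\lambda\nu_{i+1}$ embeds $V/W$ as a subbundle $W^\sharp\subset V$ of rank $p$. It satisfies the same conditions with $\nu_i$ and $\nu_{i+1}$ exchanged. The inverse construction is $W=\ker(R-\lambda\nu_{i+1}:V\to W^\sharp)$. For $\lambda=0$ we have $W^\sharp=\op{im}R$, so the last claim follows from Lemma \ref{l:local}.
\end{proof}

\begin{lemma}\label{l:weights}
Suppose that $\SK(\nu)$ and $\SK(\nu')$ are holomorphically isomorphic as torsors over a Hecke line at $(x,i)$. Then $c=\nu-\nu'$ satisfies $c_i=c_{i+1}$ at $x$.
\end{lemma}

\begin{proof}
Subtract the data \eqref{e:cocycle} of a lift and of its image. At each point we obtain a class, depending holomorphically on the point, represented by
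\begin{equation}\label{e:diff}
(g_{ab},\psi_a),\qquad\psi_b-\psi_a=[\Phi,g_{ab}],\qquad(\psi_a(z\partial_z)-c_j)\Lambda_j\subset\Lambda_{j+1}.
\end{equation}
Let $\mathcal P$ be the sheaf of endomorphisms preserving the lattices that do not move. The complex $\op{ad}\Phi:\mathcal P\to\mathcal P\otimes K(D)$ is the same for all $t\in\PP^1$. So the image of the class in its first hypercohomology is constant. Hence the endomorphism $R_t$ of $V$ induced by $\psi_a(z\partial_z)$ is independent of $t$ modulo $[R,\op{End}V]$.

Take $v\in W_{t'}\setminus W_t$. Since $Rv=0$, we have $(R_t-R_{t'})v\in\op{im}R\subset W_t$. But $R_{t'}v=c_{i+1}v$, while $R_tv\equiv c_iv$ modulo $W_t$.
\end{proof}

\section{The parabolic Deligne--Hitchin moduli space}\label{s:dh}

Let $\Rep$ be the affine GIT quotient of the variety of representations $\pi_1(X\setminus D)\to\op{SL}(r,\CC)$ with local monodromies conjugate to the $C_x$. The weights $\alpha_1,\dots,\alpha_l$ are distinct modulo $\ZZ$, so the residue of a connection with these exponents is semisimple and determines the chain. The Riemann--Hilbert correspondence therefore identifies $\lambda^{-1}(\CC^*)\subset\Hod$ analytically with $\CC^*\times\Rep$ (see \cite{De70}, \cite[\S7]{Si94} and \cite[\S5]{AG18}). The same holds for $\overline X$ with the weights $-\alpha$. Gluing the two Hodge moduli spaces by $(\lambda,\rho)\mapsto(\lambda^{-1},\rho)$ defines
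$$Z=\MDH(X,D,r,\alpha).$$
It has a $\CC^*$-action and a map $\lambda:Z\to\PP^1$ with fibers $Z_\lambda$, where $Z_0=M$. By Proposition \ref{p:irr}, $Z$ and its fibers are irreducible, and the stable locus $Z^s$ is a connected manifold that is dense in every fiber.

Scaling, pullback by an isomorphism of punctured curves, dualization and tensoring with the parabolic line bundle of a character $\chi$ with $\chi^r=1$ are all defined on $\lambda$-connections. They commute with the gluing. Replacing $X$ by $\overline X$ exchanges the two charts. So each map \eqref{e:basic} extends to a biholomorphism onto the space with the transformed classes $C_x$. We call these maps \emph{basic}. They are closed under composition and inversion.

\begin{lemma}\label{l:rigid}
\begin{enumerate}
\item A holomorphic vector field on $Z^s$ that annihilates $\lambda$ is zero.
\item A biholomorphism $F:Z\to Z'$ that commutes with $\lambda$ is $\CC^*$-equivariant, and is determined by its restriction $F_0$ to $M$.
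\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise some Fourier component $v$ for the circle action is nonzero, of weight $k$. Exchanging the charts if necessary, assume $k\le0$. If $v$ vanishes to order $e\ge0$ along $M^s$, then $\lambda^{-e}v$ restricts to a nonzero field of weight $k-e\le0$. This contradicts Lemma \ref{l:fields}.

(2) Apply (1) to the difference of the generators of the actions $t$ and $F^{-1}\circ t\circ F$. This gives equivariance. Suppose next that $Z=Z'$, $F_0=\op{id}$ and $F\ne\op{id}$. On the formal completion along $M^s$, the derivation $\log F^*$ is nonzero and invariant, and it annihilates $\lambda$. It equals $\lambda^ev$ with $e\ge1$ and $v|_{M^s}\neq0$. Then $v$ has weight $-e$, again contradicting Lemma \ref{l:fields}.
\end{proof}

\begin{proposition}\label{p:lambda}
Any biholomorphism $F:Z\to Z'$ commutes with $\lambda$ after composition with a basic map.
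\end{proposition}

\begin{proof}
We have $N\ge2$, so the fibers of $\lambda\circ F$ on $A_b$ are compact of positive dimension. They cannot lie in the affine variety $\Rep'$. So $F(A_b)$ lies in $Z'_0\cup Z'_\infty$. The same applies at $\infty$ and to $F^{-1}$. Exchanging the charts if necessary, we get $F(Z_0)=Z'_0$ and $F(Z_\infty)=Z'_\infty$.

By Corollary \ref{c:Q}(1) and analytic continuation, $\lambda\circ F$ is constant on each $Z_\lambda$. The same holds for $F^{-1}$. So $F$ covers an automorphism of $\PP^1$ fixing $0$ and $\infty$, which we remove by scaling.
\end{proof}

\begin{proposition}\label{p:transl}
After a further composition with a basic map, $(X,D,r)=(X',D',r')$ and $\mu=\mu'$, the map $F_0$ commutes with $h$, and over $B^\circ$ it is the tensor product with a section as in Lemma \ref{l:pic}.
\end{proposition}

\begin{proof}
The map $h'\circ F_0$ is constant on each $A_b$, so it descends to $B^\circ$. The result is locally bounded on $B$ because $h$ is proper. So it extends to a map $f:B\to B'$, which is an equivariant biholomorphism. Since $F_*$ identifies $H$ with $f^*H'$, Proposition \ref{p:base} applies. We may thus assume that the punctured curves agree and that $f$ is the action of some $a\in\CC^*$.

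Identify $\Sigma_b$ with $\Sigma_{f(b)}$ by $y\mapsto ay$. Then $F_*$ is a flat automorphism of $H$ preserving $H_\ZZ$. By Corollary \ref{c:Q}(2) it acts as $a$ on $H^{1,0}$, and hence as $\bar a$ on $H^{0,1}$. Taking determinants gives $|a|=1$. If $a\ne\bar a$, then $H^{1,0}$ is flat. The monodromy then preserves both a lattice and the Hodge metric, so it is finite, contrary to Lemma \ref{l:disc}(3). Hence $a=\pm1$. Dualization acts on $B$ as $-1\in\CC^*$, so we may assume $a=1$. Then $F_*=\op{id}$, and $F_0(\SL)=\SL\otimes\tau(b)$ for a holomorphic section $\tau$.

It remains to see that $\tau$ is algebraic. As in \cite{Ha}, the quotient
$$\bigl((M\times\CC)\setminus(h^{-1}(0)\times\{0\})\bigr)/\CC^*$$
contains $M$ as an open subset and is proper over a weighted projective space. The equivariant map $F_0\times\op{id}$ descends to these compactifications. So $F_0$ is algebraic by GAGA.
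\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{t:main} under {\rm(A)}]
Normalize $F$ as in Proposition \ref{p:transl}, and let $L$ and $d_{x,k}$ be as in Lemma \ref{l:pic}. Take $(E,\Phi)$ over $B^\circ$, and let $(E',\Phi')$ be its image. Then $E'\otimes L^{-1}=E$ on $X\setminus D$. At $x$, the chains of $E$ and $E'\otimes L^{-1}$ are described in terms of the same modules $\Gamma_k$ by two paths $\bn$ and $\bn'$, with $\bn'(1)=(-d_{x,k})_k$. We must show that the paths and the weights agree.

\emph{Step 1: the paths are related by flops.} Since $\mu=\mu'$, each multiplicity $e$ occurs the same number $l_e$ of times in a period of $\bm$ and of $\bm'$. The vectors $\one_e$ with $l_e>0$ are a basis of the lattice of vectors whose $k$-th entry depends only on $\mu_k$. Both paths lie in this lattice. Give the label $(e,k)$ to a step that raises the $\one_e$-coordinate from $k$ to $k+1$. Each path uses every label once, and up to reindexing it is determined by the order in which the labels occur.

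Let $\omega(e,k)=\alpha_i$ if $(e,k)$ labels the $i$-th step of $\bn$. Define $\omega'$ from $\alpha'$ and $\bn'$ in the same way. These functions induce the two orders, and both satisfy
$$\omega(e,k)<\omega(e,k+1),\qquad\omega(e,k+l_e)=\omega(e,k)+1.$$
These conditions define a convex open subset of a finite dimensional affine space. A general arc in it from $\omega'$ to $\omega$ crosses finitely many hyperplanes $\omega(e,k)=\omega(e',k')$, one at a time, and always $e\ne e'$. Each crossing exchanges, periodically, two adjacent steps of different multiplicities. It is therefore realized by Lemma \ref{l:flop}.

\emph{Step 2: the weights.} Choose a logarithmic connection on $L$ with poles in $D$ and residues $\kappa_x$. (If $D=\emptyset$, then $L^r\cong\SO_X$, so this is possible.) Let $G$ be the tensor product with $L^{-1}$, followed by the flops of Step 1 and a reindexing. It is defined on a big open subset of $\Mi(\bm',\xi')$ and takes values in $\Mi(\bm,\xi)$. It carries $\SK(\alpha')$ to $\SK(\nu)$, where $\nu_i+\kappa_x$ is the value of $\omega'$ on the $i$-th label of $\bn$.

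The map $G\circ F_0$ is the identity over $B^\circ$, hence wherever it is defined. Also $dF$ carries $\SK(\alpha)$ to $\SK(\alpha')$. So $\SK(\alpha)\cong\SK(\nu)$ as torsors over a big open subset of $\Mi(\bm,\xi)$. By Hartogs' theorem this holds over all of $\Mi(\bm,\xi)$. Lemmas \ref{l:lines} and \ref{l:weights} now show that $\omega'-\omega$ is a constant $c_x$ at each $x$.

\emph{Step 3: conclusion.} The two orders on the labels thus agree. After reindexing, $\bn'=\bn$, $\bm'=\bm$, $\alpha'_i=\alpha_i+c_x$, and $F_0$ is the tensor product with $L$. Comparing determinants gives $rc_x\in\ZZ$ and $L^r\cong\SO_X(-\sum rc_x\,x)$. The $r$-th root of the connection $d$ is a connection on $L$ with residues $c_x$. Its monodromy $\chi$ satisfies $\chi^r=1$. The twist by $\chi$ is a basic map $Z\to Z'$ that agrees with $F$ on $M$. By Lemma \ref{l:rigid}(2) it equals $F$.

The last assertion of the theorem follows, because roots of unity $\zeta_x$ are the local monodromies of some $\chi$ exactly when their product is $1$.
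\end{proof}

\section{Full flags in genus zero and one}\label{s:small}

Condition (B) holds and (A) fails exactly when $(g,r,n)$ is one of
$$(0,2,5),\ (0,2,6),\ (0,3,4),\ (0,4,3),\ (0,5,3),\ (1,2,1),\ (1,2,2),\ (1,3,1).$$
We complete the proof of Theorem \ref{t:main} by allowing these triples on either side.

\subsection*{Genus zero}
Here $\deg L_j=(n-2)(j-1)-2$, so all conclusions of Lemma \ref{l:num} hold. Since $\delta<n$, every $P_b$ with $s_r\ne0$ is Eisenstein at some point of $D$. Moreover $s_r=0$ has codimension at least two. This replaces the irreducibility arguments in Lemmas \ref{l:fibers} and \ref{l:disc}. Except for $(0,2,5)$, the variety $I$ has points with $s_r\ne0$, so $\Delta_0$ is a hypersurface.

In Lemma \ref{l:lines}, the new type replaces $L_r$ by $L_r(-x)$, of degree at least $0$, and leaves $L_{r-1}$ unchanged. Its general $b$ is therefore distinguished, and Eisenstein at the other points of $D$. So that lemma holds too. Thus Sections \ref{s:higgs}--\ref{s:dh} apply, except that for $(0,2,5)$ the set $\Delta$ consists only of the five lines $\Delta_x$. We return to this case below.

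\subsection*{Genus one}
Trivialize $K$ by a form $dz$, and reindex so that $\beta=0$. In rank two the weights are $\pm a_x$ with $0<a_x<1/2$. In rank three they satisfy $\alpha_1<\alpha_2<\alpha_3<\alpha_1+1$ and have sum zero.

A sum of pairwise non-isomorphic line bundles of degree zero, with general flags, is stable. Indeed, a proper subbundle of degree zero is a partial sum and receives the lowest weights, while the weights of any subbundle add up to less than $1$. Diagonal Higgs fields on it realize every $b$ with constant coefficients. Every other $P_b$ is Eisenstein at $D$. For $(1,2,2)$ and $(1,3,1)$, Lemma \ref{l:fibers} applies, and we get $h(M^s)=B$. This is all that Section \ref{s:conn}, Lemma \ref{l:rigid} and Proposition \ref{p:lambda} require.

For $(1,2,1)$ we have $B=\CC$, and all semistable objects are stable. Let $b\ne0$. If the residue of $\Phi$ were nonzero, both eigenlines would pass through the flag and their degrees would add up to $-1$, contradicting stability. So $E=L\oplus L^{-1}$ with $\deg L=0$ and $\Phi=\op{diag}(y,-y)\,dz$, and the flag lies in neither summand. Put $B^\circ=\CC^*$ and $\Sigma_b=X\sqcup X$. Then $A_b=\op{Pic}^0X$, and $H$ has monodromy $-1$. The nilpotent cone has dimension one, so $M$ is irreducible.

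In this case every orbit with $\lambda\in\CC^*$ has a limit in $M$. The limit is $(E,0)$ if the parabolic bundle is stable. Otherwise it is the graded bundle of the destabilizing line subbundle, with the second fundamental form as Higgs field. So the smooth space $\Hod$ is connected, and the rest of Section \ref{s:conn} and Lemma \ref{l:rigid} hold.

The first paragraph of the proof of Proposition \ref{p:lambda} needs a substitute for $(1,2,1)$, the only admissible triple with $N=1$. Put $\Psi_t=F^{-1}\circ t\circ F$. The curve $\Psi_t(A_b)$ is homologous to $A_b$, so it lies in a fiber of $\lambda$. That fiber is not affine, so by continuity in $t$ it is $Z_0$. Thus $\Psi_t$ preserves $Z_0$, and likewise $Z_\infty$. By the second paragraph of that proof, $\Psi_t$ covers $\lambda\mapsto t^k\lambda$ for some $k$. By Lemma \ref{l:rigid}(1), it is the action of $t^k$. So $F$ maps orbits to orbits. Now $Z_0\cup Z_\infty$ is the closure of the union of the orbits that are not relatively compact. Hence $F$ maps it onto $Z'_0\cup Z'_\infty$, as required.

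\subsection*{Recovering the curve}
In all cases we now have an equivariant $f:B\to B'$, so $r$ and $\dim B_r$ agree on the two sides. The pair $(r,\dim B_r)$ is $(2,2)$ for $(0,2,5)$ and $(1,2,2)$, it is $(3,2)$ for $(1,3,1)$, and it is $(2,1)$ for $(1,2,1)$. No other admissible data give these pairs.

\emph{The pair $(2,2)$.} Here $\Delta$ consists of five lines, that is, five points of $\PP(B^*)$. For $(0,2,5)$ they form $D\subset X=\PP(B^*)$. For $(1,2,2)$ they are the four branch points of $X\to\PP(B^*)$ and the image of $D$. Around a line where two zeros of $s_2$ collide, the monodromy is the Dehn twist along the lift of an arc joining two branch points of $\pi$. Around $\Delta_x$ it is a product of squares of disjoint twists of this kind. Such a lift gives a class in $H_\ZZ$ that meets the lift of an adjacent arc once. So all five monodromies have infinite order, and exactly those around the $\Delta_x$ are trivial modulo $2$. The linear map $f$ therefore respects the five points and their kinds. This gives $(X,D)\cong(X',D')$, with $f$ a scalar.

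\emph{The pair $(3,2)$.} Write $s_3=b_0+b_1\wp$, and let $e_1,e_2,e_3$ be the finite branch values of $\wp$. Then $\Delta$ consists of the plane $b_1=0$ and the three surfaces
$$4s_2^3+27(b_0+b_1e_i)^2=0.$$
Their general points give irreducible nodal curves, so the linear map $f$ carries them to the three corresponding surfaces. Up to a common factor and three signs, it thus matches the forms $b_0+b_1e_i$ with the forms $b'_0+b'_1e'_i$. The unique linear relation among these forms has the coefficients $e_j-e_k$, which are nonzero and have sum zero. This forces the three signs to agree. So the triples $(e_i)$ and $(e'_i)$ are affinely equivalent. This gives $(X,x)\cong(X',x')$, with $f$ the action of a scalar.

For both pairs, Lemma \ref{l:pic} holds, since a point over $D$ is rational and kills the Brauer obstruction. So the proof of Proposition \ref{p:transl} goes through. For $(0,2,5)$, the proof of the theorem then ends as in Section \ref{s:dh}.

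\emph{The pair $(2,1)$.} The linear part of $A_b\to A'_{f(b)}$ identifies $(X,x)$ with $(X',x')$. Then $F_0(L,y)=(L\otimes\tau(y),ay)$. Corollary \ref{c:Q}(2) gives $a=1$, and $\tau$ is constant by equivariance. Since $(L,y)$ and $(L^{-1},-y)$ are the same point, $\tau^2\cong\SO_X$.

\subsection*{Recovering the weights in genus one}
For full flags, twisting $\SL$ by a divisor over $D$ is a reindexing. So in the three cases $F_0$ is, over $B^\circ$, a reindexing followed by the tensor product with some $L$. Comparing determinants shows that $L^r$ is given by a divisor supported on $D$. Hence this operation is induced by the twist by a character. We may therefore assume that $F_0$ is the identity over $B^\circ$. By Lemma \ref{l:rigid}(2), it suffices to reach $\alpha=\alpha'$.

Put $\varepsilon(\alpha)=a_{x_1}-a_{x_2}$ for $(1,2,2)$, $\varepsilon(\alpha)=\alpha_2$ for $(1,3,1)$, and $\varepsilon(\alpha)=1$ for $(1,2,1)$. As a function of $\alpha$, the parabolic degree of a proper subbundle either equals $\pm\varepsilon$ or never vanishes. So stability depends only on the sign of $\varepsilon$.

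\emph{Case $\varepsilon,\varepsilon'>0$.} Then $M=M'$, $F_0=\op{id}$ and $\SK(\alpha)\cong\SK(\alpha')$. Reindex at $x_1$ so that $\deg E=-1$. The weights of a proper subbundle still add up to less than $1$. So a stable bundle of degree $-1$ with $\Phi=0$ is stable for all flags. Moving the flags gives Hecke lines for $r-1$ consecutive values of $i$ at each point. By Lemma \ref{l:weights}, $\alpha=\alpha'$.

\emph{Reduction to $\varepsilon,\varepsilon'\ge0$.} Let $\iota$ be the involution of the double cover $X\to\PP(B_r^*)$. Consider $\iota^*$ for $(1,2,2)$, and $\iota^*$ followed by dualization for $(1,3,1)$. This operation acts trivially on $B$. As above, we can correct it by a twist, independent of the weights, to a basic map $S$ that is the identity over $B^\circ$. For $(1,3,1)$, twists do not change the weights, so $S$ changes the sign of $\varepsilon$. For $(1,2,2)$, $S$ sends $(a_{x_1},a_{x_2})$ either to $(a_{x_2},a_{x_1})$ or to $(\frac12-a_{x_2},\frac12-a_{x_1})$. The second option contradicts the previous case, so $S$ again changes the sign of $\varepsilon$. Composing $F$ with $S$ on either side gives the reduction.

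\emph{Case $\varepsilon>0=\varepsilon'$, or the reverse.} By continuity, $F_0$ is the natural map $M\to M'$. Take two $\alpha'$-stable Higgs bundles of parabolic degree zero whose sum lies in $M'$. By Riemann--Roch, their extensions in either order form a space of dimension $2$. For one of the two orders, the nonsplit extensions are $\alpha$-stable. They form a curve contracted by $F_0$, which is impossible.

\emph{Case $\varepsilon=\varepsilon'=0$.} Again $M=M'$ and $F_0=\op{id}$. The difference $\alpha-\alpha'$ is $(-c,c)$ at both points, or $(-c,0,c)$. The classes \eqref{e:diff} define a holomorphic function $[\op{tr}(\Phi g_{ab})]\in H^1(K)=\CC$ on $M^s$. It descends to $B^\circ$ and extends to $B$, as in the proof of Lemma \ref{l:fields}. It vanishes at stable bundles with $\Phi=0$, hence on all of $h^{-1}(0)\cap M^s$.

Evaluate it at $E=\SO_X^r$, with basis $v_1,\dots,v_r$, flags $\langle v_i,\dots,v_r\rangle$ and $\Phi v_i=v_{i-1}dz$, where $v_0=0$. This point is stable, because the invariant subbundles $\langle v_1,\dots,v_k\rangle$ receive the lowest weights. For $J=\op{diag}(1,\dots,r)$ we have $[J,\Phi]=-\Phi$, so
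$$\op{tr}(\Phi g_{ab})=\op{tr}(J\psi_a)-\op{tr}(J\psi_b).$$
Up to sign, the value is the sum of the residues of the forms $\op{tr}(J\psi_a)$, which is $2c$. So $c=0$. This completes the proof of Theorem \ref{t:main}. \qed

\begin{corollary}
For admissible data, $\op{Aut}\MDH(X,D,r,\alpha)=\CC^*\rtimes\Gamma$, where $\Gamma$ is the finite group of maps \eqref{e:basic} with $t=1$ that preserve the classes $C_x$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:main}. There are finitely many $\chi$, and finitely many $\sigma$ because $\delta>0$ implies $2g-2+n>0$.
\end{proof}

\end{document}
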